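\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Olg}{\mathscr O}
\newcommand{\RCat}{\mathfrak C}
\newcommand{\Ralg}{\mathcal R}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short proof of the twisting theorem for Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromada proved that twisting a Cayley graph of a finite abelian group by a
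bicharacter gives a quantum graph that is quantum isomorphic to it, and that
the quantum automorphism group changes by a 2-cocycle twist. We give a proof
that needs only the universal property of the quantum automorphism group.
Multiplying the fundamental representation by two diagonal unitaries yields a
linear bijection between the two Hopf algebras. Both assertions are read off
from this bijection.
\end{abstract}

\maketitle

\section*{Introduction}

Quantum symmetries of finite-dimensional C*-algebras were first studied by Wang
\cite{Wan98} and Banica \cite{Ban99}. Banica, Bichon, and Curran \cite{BBC11}
showed that twisting a finite group algebra by a 2-cocycle twists its quantum
automorphism group. The corresponding questions for quantum graphs
\cite{Wea12,MRV18} were taken up in \cite{MRV19,BCE+20}. Gromada \cite{Gro22}
then obtained a concrete family of examples by twisting Cayley graphs of
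abelian groups. His main theorem states that the twisted graph is quantum
isomorphic to the classical one and identifies its quantum automorphism group.

The purpose of this note is to simplify the proof of that theorem. The original
argument twists the representation category, recovers a quantum group by
Tannaka--Krein duality \cite{Wor88}, and recovers a quantum graph by
\cite[Theorem~4.11]{BCE+20}. We use neither of these reconstruction theorems,
nor the general theory of cocycle deformations. We also never compute with the
defining relations of the quantum groups. Instead, we compose three
$*$-homomorphisms and apply the universal property. This is
Lemma~\ref{L.main}, and the theorem follows from it by comparing scalar
factors.

Section~\ref{sec.defs} collects the definitions. In Section~\ref{sec.twist}, we
describe the twisted graph and the twisted quantum group and prove the theorem.
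Several ideas in the proof have predecessors, which are discussed in
Section~\ref{secc.compare}.

\subsection*{Notation}
Algebras and homomorphisms are unital. As in \cite{Gro22}, the involution of an
algebra is written $*$ and the adjoint of a map between Hilbert spaces is
written $\dag$. Upper indices label rows. For a matrix $u$ over an algebra and
multiindices $\bi,\bj$ of length $k\ge0$, the \emph{monomial}
$u^\bi_\bj:=u^{i_1}_{j_1}\cdots u^{i_k}_{j_k}$ is the corresponding entry of
$u^{\otimes k}$. The empty monomial is $1$. Concatenation of multiindices is
written $\bi\bi'$.

\section{Quantum graphs and their symmetries}
\label{sec.defs}

\subsection{Quantum graphs}
Let $B$ be a finite-dimensional C*-algebra with multiplication
$m\colon B\otimes B\to B$ and unit $\eta\colon\C\to B$. A faithful positive
trace defines an inner product on $B$, and the trace is then equal to
$\eta^\dag$. If $mm^\dag=\id$, we speak of a \emph{finite quantum set}. A
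\emph{quantum graph} $X$ is a finite quantum set together with an
\emph{adjacency matrix}, that is, a linear map $A\colon B\to B$ such that
$$m(A\otimes A)m^\dag=A,\qquad A(x^*)=A(x)^*\quad(x\in B).$$
In \cite{Gro22}, these two conditions are written $A\bullet A=A$ and $A=A^*$.

\subsection{Quantum automorphism groups}
Fix an orthonormal basis $(e_i)$ of $B$.

\begin{defn}\label{D.aut}
A \emph{symmetry} of $X$ over a $*$-algebra $\Ralg$ is a unitary matrix $w$
with entries in $\Ralg$ such that $wA=Aw$ and
$$\alpha_w\colon B\to B\otimes\Ralg,\qquad e_j\mapsto\sum_i e_i\otimes w^i_j$$
is a $*$-homomorphism. The \emph{quantum automorphism group} $G=\Aut^+X$ is
given by the universal $*$-algebra $\Olg(G)$ generated by the entries of a
symmetry $u$, with $\Delta(u^i_j)=\sum_ku^i_k\otimes u^k_j$ and
$\epsilon(u^i_j)=\delta_{ij}$.
\end{defn}

So every symmetry $w$ over $\Ralg$ defines a $*$-homomorphism
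$\Olg(G)\to\Ralg$ with $u^i_j\mapsto w^i_j$. Since $\alpha_u$ preserves the
involution, each $(u^i_j)^*$ is a linear combination of entries of $u$. Hence
\emph{the monomials $u^\bi_\bj$ span $\Olg(G)$}.

\begin{rem}
This is \cite[Definition~4.8]{Gro22}, where the multiplicativity of $\alpha_u$
and its compatibility with $*$ are spelled out in matrix form. Unitality is not
listed there, but it is automatic: as $u$ is invertible, $\alpha_u(B)$
generates $B\otimes\Olg(G)$ as a right $\Olg(G)$-module, so $\alpha_u(1)$ is a
left unit.
\end{rem}

\subsection{Quantum isomorphisms}
The intertwiner spaces
$$\RCat_G(k,l):=\{T\colon B^{\otimes k}\to B^{\otimes l}\text{ linear}\mid
Tu^{\otimes k}=u^{\otimes l}T\},\qquad k,l\ge 0,$$
form a monoidal $\dag$-category $\RCat_G$, which contains $m$, $\eta$, and $A$.

\begin{defn}[{\cite[Definition~4.9]{Gro22}}]\label{D.qiso}
Quantum graphs $X$ and $X'$ are \emph{quantum isomorphic} if there is an
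isomorphism of monoidal $\dag$-categories
$\RCat_{\Aut^+X}\to\RCat_{\Aut^+X'}$ that fixes the objects $k$ and sends $A$
to $A'$.
\end{defn}

Our isomorphism will match the multiplications and the units as well.

\section{Twisting Cayley graphs}
\label{sec.twist}

\subsection{The twisted graph}
Let $\Gamma$ be an abelian group of finite order $N$ and let
$S\subseteq\Gamma$. Label the characters of $\Gamma$ as
$(\tau_\mu)_{\mu\in\Gamma}$ so that $\tau_\mu\tau_\nu=\tau_{\mu+\nu}$, and put
$\lambda_\mu:=\sum_{\theta\in S}\tau_\mu(-\theta)$. A \emph{unitary
bicharacter} is a map $\sigma\colon\Gamma\times\Gamma\to\T$ that is a
homomorphism in each variable. These form a group under pointwise
multiplication, with $\sigma^{-1}=\bar\sigma$.

Let $B_\sigma$ be the C*-algebra with a linear basis of unitaries
$t_\mu=t^\sigma_\mu$, $\mu\in\Gamma$, satisfying
\begin{equation}\label{eq.B}
t_\mu t_\nu=\bar\sigma(\mu,\nu)\,t_{\mu+\nu},\qquad\text{and hence}\qquad
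t_0=1,\quad t_\mu^*=\bar\sigma(\mu,\mu)\,t_{-\mu}.
\end{equation}
It is realized on $l^2(\Gamma)$ by
$t_\mu\delta_\nu=\bar\sigma(\mu,\nu)\delta_{\mu+\nu}$. The operator trace
restricts to $\eta^\dag(t_\mu)=N\delta_{\mu,0}$, so the vectors
$e_\mu:=t_\mu/\sqrt N$ are orthonormal. We use this basis to identify each
$B_\sigma$ with the Hilbert space $\C^\Gamma$. Multiplication and unit become
\begin{equation}\label{eq.m}
m_\sigma(e_\mu\otimes e_\nu)=N^{-1/2}\,\bar\sigma(\mu,\nu)\,e_{\mu+\nu},
\qquad\eta=\sqrt N\,e_0.
\end{equation}

\begin{defn}[{\cite[Definition~5.10]{Gro22}}]
The \emph{twisted Cayley graph} $X_\sigma$ is the algebra $B_\sigma$ with the
above trace and with the diagonal matrix $A:=\diag(\lambda_\mu)$.
\end{defn}

\begin{ex}
For $\sigma=1$, we can take $B_1=C(\Gamma)$ and $t_\mu=\tau_\mu$. The trace is
summation over $\Gamma$ and $(Af)(\beta)=\sum_{\theta\in S}f(\beta-\theta)$. So
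$X_1$ is the classical graph $\Cay(\Gamma,S)$.
\end{ex}

\begin{prop}
Every $X_\sigma$ is a quantum graph.
\end{prop}
\begin{proof}
By \eqref{eq.m}, we have $m_\sigma m_\sigma^\dag=\id$ and
$m_\sigma(A\otimes A)m_\sigma^\dag e_\kappa
=\frac1N\sum_{\mu+\nu=\kappa}\lambda_\mu\lambda_\nu\,e_\kappa$.
This expression does not depend on $\sigma$, and it equals $Ae_\kappa$ for the
classical graph. Finally, $A$ preserves the involution by \eqref{eq.B}, since
$\lambda_{-\mu}=\bar\lambda_\mu$.
\end{proof}

We write $G_\sigma:=\Aut^+X_\sigma$ and $G:=G_1$. All the $t_\mu$ have the same
norm, so they may replace the $e_\mu$ in the formula for $\alpha_w$.

\subsection{The twisted quantum group}
\label{secc.twist}
For $\bi\in\Gamma^k$, put $|\bi|:=i_1+\dots+i_k$ and
$\sigma_\bi:=\prod_{a<b}\sigma(i_a,i_b)$. Then
\begin{equation}\label{eq.phase}
t_{i_1}\cdots t_{i_k}=\bar\sigma_\bi\,t_{|\bi|},\qquad
\sigma_{\bi\bi'}=\sigma(|\bi|,|\bi'|)\,\sigma_\bi\,\sigma_{\bi'}.
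\end{equation}
The matrix $\diag(\tau_\mu)$ is a symmetry of $X_1$ over $B_1\simeq\C\Gamma$.
It defines a $*$-homomorphism
$$\pi\colon\Olg(G)\to\C\Gamma,\qquad
u^\bi_\bj\mapsto\delta_{\bi\bj}\,\tau_{|\bi|}.$$
The \emph{2-cocycle twist} $\breve G$ of $G$ has two customary descriptions. We
are going to verify each directly, so we do not need to know that they agree.

The first is the one used in \cite[Section~5.2]{Gro22}. Let
$D_k:=\diag(\sigma_\bi)_{\bi\in\Gamma^k}$. For a linear map
$T\colon(\C^\Gamma)^{\otimes k}\to(\C^\Gamma)^{\otimes l}$, put
$$\breve T:=D_lTD_k^\dag,\qquad\text{that is,}\qquad
\breve T^\bi_\bj=\sigma_\bi\bar\sigma_\bj T^\bi_\bj.$$
Then $\breve G$ is defined as the quantum group whose intertwiner spaces are
$\{\breve T\mid T\in\RCat_G(k,l)\}$.

The second is Doi's twist \cite{Doi93} by the cocycle
$\sigma\circ(\pi\otimes\pi)$; see \cite[Section~2]{BEHY} for the involution.
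Here $\Olg(\breve G)$ is the coalgebra $\Olg(G)$ with a new product and a new
involution, given on monomials by
\begin{equation}\label{eq.Doi}
\begin{aligned}
u^\bi_\bj\cdot u^{\bi'}_{\bj'}
&=\sigma(|\bi|,|\bi'|)\,\bar\sigma(|\bj|,|\bj'|)\,u^{\bi\bi'}_{\bj\bj'},\\
(u^\bi_\bj)^\star
&=\sigma(|\bi|,|\bi|)\,\bar\sigma(|\bj|,|\bj|)\,(u^\bi_\bj)^*.
\end{aligned}
\end{equation}
The proof below shows in passing that these operations are well defined.

\subsection{The twisting theorem}

\begin{lem}\label{L.main}
Let $\rho$ and $\sigma$ be unitary bicharacters. Denote by $u$ and $v$ the
universal symmetries of $X_\rho$ and $X_{\rho\sigma}$. There is a linear map
$\Theta\colon\Olg(G_{\rho\sigma})\to\Olg(G_\rho)$ such that
$$\Theta(v^\bi_\bj)=\sigma_\bi\bar\sigma_\bj\,u^\bi_\bj,\qquad
\Theta\bigl((v^\bi_\bj)^*\bigr)
=\sigma(|\bi|,|\bi|)\,\bar\sigma(|\bj|,|\bj|)\,\Theta(v^\bi_\bj)^*.$$
\end{lem}
\begin{proof}
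By \eqref{eq.B}, the rule $t_\mu\mapsto t_\mu\otimes t_\mu$ defines
$*$-homomorphisms $d\colon B_{\rho\sigma}\to B_\rho\otimes B_\sigma$ and
$d'\colon B_\rho\to B_{\rho\sigma}\otimes B_{\bar\sigma}$. Put
$\Ralg:=B_{\bar\sigma}\otimes\Olg(G_\rho)\otimes B_\sigma$. The composition
$$B_{\rho\sigma}\xrightarrow{\ d\ }B_\rho\otimes B_\sigma
\xrightarrow{\alpha_u\otimes\id}B_\rho\otimes\Olg(G_\rho)\otimes B_\sigma
\xrightarrow{d'\otimes\id\otimes\id}B_{\rho\sigma}\otimes\Ralg$$
is a $*$-homomorphism, and it equals $\alpha_w$ for
$$w^\mu_\nu:=t^{\bar\sigma}_\mu\otimes u^\mu_\nu\otimes t^\sigma_\nu.$$
The matrix $w$ is $u$ multiplied on either side by a diagonal unitary. All
three factors are unitary and commute with the scalar diagonal matrix $A$. So
$w$ is a symmetry of $X_{\rho\sigma}$, and it defines a $*$-homomorphism
$\Phi\colon\Olg(G_{\rho\sigma})\to\Ralg$. By \eqref{eq.phase},
$$\Phi(v^\bi_\bj)=\sigma_\bi\bar\sigma_\bj\;
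t^{\bar\sigma}_{|\bi|}\otimes u^\bi_\bj\otimes t^\sigma_{|\bj|}.$$
Let $\chi$ denote the linear functional, on $B_{\bar\sigma}$ or on $B_\sigma$,
that sends every $t_\mu$ to $1$. Then
$\Theta:=(\chi\otimes\id\otimes\chi)\Phi$ satisfies the first formula. For the
second, take the adjoint of the last display and use the expression for
$t_\mu^*$ in \eqref{eq.B}.
\end{proof}

\begin{thm}[{\cite[Theorem~5.11]{Gro22}}]\label{T.main}
Let $\Gamma$ be a finite abelian group with a subset $S$ and a unitary
bicharacter $\sigma$. Then $X_\sigma$ is quantum isomorphic to
$\Cay(\Gamma,S)$, and $\Aut^+X_\sigma$ is the 2-cocycle twist $\breve G$ of
$G=\Aut^+\Cay(\Gamma,S)$. More precisely:
\begin{enumerate}
\item The map $T\mapsto\breve T$ is an isomorphism of monoidal
$\dag$-categories $\RCat_G\to\RCat_{G_\sigma}$. It sends $m_1$, $\eta$, $A$ to
$m_\sigma$, $\eta$, $A$.
\item There is a coalgebra isomorphism $\Olg(G_\sigma)\to\Olg(G)$ that matches
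the universal symmetries and carries the product and the involution to the
operations \eqref{eq.Doi}.
\end{enumerate}
\end{thm}
\begin{proof}
Let $u$ and $v$ be the universal symmetries of $X_1$ and $X_\sigma$.
Lemma~\ref{L.main}, applied to the pairs $(1,\sigma)$ and
$(\sigma,\bar\sigma)$, gives linear maps
$$\Theta\colon v^\bi_\bj\mapsto\sigma_\bi\bar\sigma_\bj\,u^\bi_\bj
\qquad\text{and}\qquad
u^\bi_\bj\mapsto\bar\sigma_\bi\sigma_\bj\,v^\bi_\bj.$$
The monomials span both algebras, so these maps are mutually inverse. Thus
$\Theta\colon\Olg(G_\sigma)\to\Olg(G)$ is a bijection.

(1) Applying $\Theta$ entrywise, we have
$\Theta(v^{\otimes k})=D_ku^{\otimes k}D_k^\dag$. Hence, for every linear map
$T\colon(\C^\Gamma)^{\otimes k}\to(\C^\Gamma)^{\otimes l}$,
$$\Theta\bigl(\breve Tv^{\otimes k}-v^{\otimes l}\breve T\bigr)
=D_l\bigl(Tu^{\otimes k}-u^{\otimes l}T\bigr)D_k^\dag.$$
So $T\mapsto\breve T$ maps $\RCat_G(k,l)$ bijectively onto
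$\RCat_{G_\sigma}(k,l)$. It preserves identities, composition, and $\dag$
because the $D_k$ are unitary. As $D_0$ and $D_1$ are identities, it fixes
$\eta$ and $A$, and it sends $m_1$ to $m_1D_2^\dag=m_\sigma$.

It remains to consider tensor products. Applying $\pi$ to
$Tu^{\otimes k}=u^{\otimes l}T$ shows that an intertwiner has $T^\bi_\bj=0$
unless $|\bi|=|\bj|$. By \eqref{eq.phase}, the $(\bi\bi',\bj\bj')$ entry of
$(T\otimes T')\breve{\ }$ is that of $\breve T\otimes\breve T'$ multiplied by
$\sigma(|\bi|,|\bi'|)\bar\sigma(|\bj|,|\bj'|)$. For intertwiners $T$ and $T'$,
this factor is therefore $1$ on all non-zero entries.

(2) The map $\Theta$ preserves the counit. It also preserves the
comultiplication, because the factors $\bar\sigma_\bk$ and $\sigma_\bk$ cancel
when $\Theta\otimes\Theta$ is applied to
$\Delta(v^\bi_\bj)=\sum_\bk v^\bi_\bk\otimes v^\bk_\bj$. By \eqref{eq.phase},
$$\Theta(v^\bi_\bj v^{\bi'}_{\bj'})
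=\sigma(|\bi|,|\bi'|)\,\bar\sigma(|\bj|,|\bj'|)\,
\Theta(v^\bi_\bj)\,\Theta(v^{\bi'}_{\bj'}),$$
which is the first line of \eqref{eq.Doi}. The second line is the second
formula of Lemma~\ref{L.main}.
\end{proof}

\begin{rem}\label{R.fd}
For $\rho=1$, the map $d$ is a $*$-homomorphism
$B_\sigma\to C(\Gamma)\otimes M_N(\C)$. Its matrix $\diag(t^\sigma_\mu)$ is
unitary and commutes with $A$. So the two graphs are also quantum isomorphic in
the finite-dimensional sense of \cite{MRV18}.
\end{rem}

\begin{rem}
The proofs of Lemma~\ref{L.main} and Theorem~\ref{T.main} use no property of
$A$ other than being diagonal. They therefore apply unchanged when $S$ is a
multiset or carries weights.
\end{rem}

\subsection{Comparison with earlier proofs}
\label{secc.compare}

The closest earlier work, apart from \cite{Gro22}, is \cite{BBC11}. It treats
twisted algebras of arbitrary finite groups, without an adjacency matrix, and
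the formula for $\Theta$ appears there as Proposition~1.4. That formula is
obtained by writing out presentations of both Hopf algebras, checking the
relations in Doi's twist, and proving injectivity from the fusion rules found
in \cite{Ban99}. This last step is not available for a general graph. An
extension to arbitrary finite quantum sets, again without an adjacency matrix,
is derived in \cite[Section~3]{BEHY} from the general theory of cocycle
deformations. On this route, the monoidal equivalence is a further theorem
\cite{Sch96}.

Finite-dimensional quantum isomorphisms as in Remark~\ref{R.fd} were
constructed in \cite{MRV19} from subgroups of central type, and recently in
\cite[Section~5]{ST26} for crossed products. The general passage from such a
map to Definition~\ref{D.qiso} goes through the bigalois extensions of
\cite{BCE+20}.

The ingredients of our argument are known in other settings. The map $\Phi$ is
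an analogue of the splitting homomorphisms that Connes and Dubois-Violette
\cite{CD02} use for $\theta$-deformed matrix groups. It can also be seen as a
composition of quantum isomorphisms, as in \cite{Bic14,BEHY}. Deforming back by
the inverse cocycle is a familiar device for quantum isometry groups
\cite{BG09}. The check on tensor products in part~(1) is the one from
\cite[Proposition~5.5]{Gro22}. The simplification lies in constructing $\Theta$
\emph{first}, by applying the functional $\chi$ to the outer legs of $\Phi$. No
twisted quantum group has to be built beforehand, the inverse of $\Theta$ is
another instance of the same lemma, and one bijection gives both the quantum
isomorphism and the quantum automorphism group.

\begin{thebibliography}{BCE+20}

\bibitem[Ban99]{Ban99}
T.~Banica, \emph{Symmetries of a generic coaction}, Math. Ann. \textbf{314}
(1999), 763--780.

\bibitem[BBC11]{BBC11}
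T.~Banica, J.~Bichon, and S.~Curran, \emph{Quantum automorphisms of twisted
group algebras and free hypergeometric laws}, Proc. Amer. Math. Soc.
\textbf{139} (2011), 3961--3971.

\bibitem[BCE+20]{BCE+20}
M.~Brannan, A.~Chirvasitu, K.~Eifler, S.~Harris, V.~Paulsen, X.~Su, and
M.~Wasilewski, \emph{Bigalois extensions and the graph isomorphism game},
Comm. Math. Phys. \textbf{375} (2020), 1777--1809.

\bibitem[BEHY]{BEHY}
M.~Brannan, F.~Elzinga, S.~J. Harris, and M.~Yamashita, \emph{Crossed product
equivalence of quantum automorphism groups of finite dimensional C*-algebras},
arXiv:2202.04714.

\bibitem[BG09]{BG09}
J.~Bhowmick and D.~Goswami, \emph{Quantum isometry groups: examples and
computations}, Comm. Math. Phys. \textbf{285} (2009), 421--444.

\bibitem[Bic14]{Bic14}
J.~Bichon, \emph{Hopf--Galois objects and cogroupoids}, Rev. Un. Mat. Argentina
\textbf{55} (2014), 11--69.

\bibitem[CD02]{CD02}
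A.~Connes and M.~Dubois-Violette, \emph{Noncommutative finite-dimensional
manifolds. I. Spherical manifolds and related examples}, Comm. Math. Phys.
\textbf{230} (2002), 539--579.

\bibitem[Doi93]{Doi93}
Y.~Doi, \emph{Braided bialgebras and quadratic bialgebras}, Comm. Algebra
\textbf{21} (1993), 1731--1749.

\bibitem[Gro22]{Gro22}
D.~Gromada, \emph{Some examples of quantum graphs}, Lett. Math. Phys.
\textbf{112} (2022). Numbering follows arXiv:2109.13618.

\bibitem[MRV18]{MRV18}
B.~Musto, D.~Reutter, and D.~Verdon, \emph{A compositional approach to quantum
functions}, J. Math. Phys. \textbf{59} (2018), 081706.

\bibitem[MRV19]{MRV19}
B.~Musto, D.~Reutter, and D.~Verdon, \emph{The Morita theory of quantum graph
isomorphisms}, Comm. Math. Phys. \textbf{365} (2019), 797--845.

\bibitem[Sch96]{Sch96}
P.~Schauenburg, \emph{Hopf bi-Galois extensions}, Comm. Algebra \textbf{24}
(1996), 3797--3825.

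\bibitem[ST26]{ST26}
B.~Sch\"afer and M.~Tobolski, \emph{Voltage quantum graphs and a Gross--Tucker
theorem for quantum graphs}, arXiv:2602.20996.

\bibitem[Wan98]{Wan98}
S.~Wang, \emph{Quantum symmetry groups of finite spaces}, Comm. Math. Phys.
\textbf{195} (1998), 195--211.

\bibitem[Wea12]{Wea12}
N.~Weaver, \emph{Quantum relations}, Mem. Amer. Math. Soc. \textbf{215} (2012),
81--140.

\bibitem[Wor88]{Wor88}
S.~L. Woronowicz, \emph{Tannaka--Krein duality for compact matrix pseudogroups.
Twisted $SU(N)$ groups}, Invent. Math. \textbf{93} (1988), 35--76.

\end{thebibliography}

\end{document}
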